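\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Fur}{\mathcal{F}}
\newcommand{\Fs}{\mathcal{F}_\sigma}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title[Exact smoothing in the Born--Jordan distribution]{On the exact smoothing of the interferences in the Born--Jordan distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, de Gosson and Nicola proved that the Born--Jordan distribution $Qf$ of a signal has two more derivatives than the Wigner distribution $Wf$ in the directions outside the cone $\zeta_1\cdot\zeta_2=0$. We show that smoothing also takes place on the cone, horizontal and vertical directions included, and we find its exact amount. For signals with $Wf$ in a modulation space $M^{p,q}$ we determine the optimal Fourier--Lebesgue regularity of $Qf$ in every direction, for all $1\le p,q\le\infty$ and in every dimension, with no loss at the endpoint. For signals in $L^2$ the optimal Sobolev exponents are $2$ outside the cone, $1/2$ where $\zeta_1=0$ or $\zeta_2=0$, and $3/4$ on the rest of the cone. A single signal shows optimality at all points and in all directions. On the cone, the same exponents are optimal for the Born--Jordan distributions of higher order and for the Choi--Williams distribution.
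\end{abstract}

\maketitle

\section{Introduction}
Any two components of a signal $f\in\cS'(\rd)$ produce an oscillating cross-term, or interference, in its Wigner distribution
\[
Wf(x,\omega)=\int_{\rd}f\big(x+\tfrac y2\big)\overline{f\big(x-\tfrac y2\big)}e^{-2\pi iy\cdot\omega}\,dy .
\]
A classical remedy is to filter $Wf$ by a product kernel. With $\Fs$ denoting the symplectic Fourier transform, one defines $Q_\Phi f$ by
\begin{equation}\label{defQ}
\Fs Q_\Phi f(\zeta)=\Phi(\zeta_1\cdot\zeta_2)\,\Fs Wf(\zeta),\qquad\zeta=(\zeta_1,\zeta_2)\in\rd\times\rd.
\end{equation}
The choice $\Phi(u)=\sinc u=\sin(\pi u)/(\pi u)$ gives the Born--Jordan distribution $Qf$ \cite{Cohen}. The powers $\sinc^n$ give its higher order versions \cite{CGDN}, and a Gaussian gives the Choi--Williams distribution \cite{CW}. Our aim is to find exactly how much regularity these filters produce, direction by direction.

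\subsection{Geometry of the interferences}
We use the modulation spaces $M^{p,q}_s$ and the wave-front set $WF_{\Fur L^q_s}$, both recalled in Section 2. The main theorem of Cordero, de Gosson and Nicola \cite[Theorem 1.2]{CGN} reads
\begin{equation}\label{old}
Wf\in M^{\infty,q},\quad\zeta_1\cdot\zeta_2\ne0\quad\Longrightarrow\quad(z,\zeta)\notin WF_{\Fur L^q_2}(Qf).
\end{equation}
With D\"orfler, they obtained $2n$ derivatives in the same directions for $\Phi=\sinc^n$ \cite{CGDN}; see also the survey \cite{survey}. These works give no gain on the cone $\zeta_1\cdot\zeta_2=0$. They prove instead that an estimate $\|Qf\|_{M^{p,q_1}}\lesssim\|Wf\|_{M^{p,q_2}}$ forces $q_1\ge q_2$, and they take this as evidence that the cone escapes the smoothing. Other work concerns modulation space bounds inherited from the Wigner distribution \cite{CN} and Lebesgue bounds for $Qf$ \cite{SST,Wang}. To our knowledge the regularity on the cone has not been determined.

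The following informal picture suggests that there is a gain. As in \cite{BDO}, $Q$ is an average of $\tau$-Wigner distributions. Two Gabor atoms at $w,w'\in\rdd$ produce in each of them an interference with symplectic frequency $\zeta=w-w'$. As $\tau$ varies, the center of this interference runs along a segment of length $|\zeta|$. If $\zeta_1\cdot\zeta_2\neq0$ the phase varies too, and the resulting cancellation accounts for \eqref{old}. On the cone there is no cancellation, but the spreading still divides the amplitude by $|\zeta|$. The problem is then to control how many such segments, with the same frequency, can pile up at one point.

\subsection{Description of the results}
Throughout the paper
\[
1\le p,q\le\infty,\qquad r=\min\{p,q\}.
\]
The first result is global. For $p_1=p$ it contains \cite[Theorem 1.1]{CGN}.

\begin{theorem}\label{global}
Let $f\in\cS'(\rd)$ and $Wf\in M^{p,q}(\rdd)$. Then
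\[
Qf\in M^{p_1,q}_{1/r-1/p_1}(\rdd)\qquad\text{for all }r\le p_1\le\infty.
\]
\end{theorem}

In particular, the hypothesis in \eqref{old} already gives $1/q$ derivatives in all directions. This does not contradict the negative result quoted above, because the underlying estimate has $\|Wf\|_{M^{r,q}}$ on the right-hand side. That norm is finite whenever $Wf\in M^{p,q}$ (Lemma \ref{hyp}).

To describe the dependence on the direction, set
\begin{equation}\label{sstar}
s_*=\frac1r+\min\Big\{\frac1q,\ \frac{r-1}{2r},\ \frac{r-1}q\Big\},
\end{equation}
with $s_*=1/r$ if $q=\infty$, and for $\zeta\in\rdd\setminus\{0\}$ define
\begin{equation}\label{exponent}
s(\zeta)=\begin{cases}
2&\text{if }\zeta_1\cdot\zeta_2\ne0,\\
s_*&\text{if }\zeta_1\cdot\zeta_2=0,\ \zeta_1\ne0,\ \zeta_2\ne0,\\
1/r&\text{if }\zeta_1=0\text{ or }\zeta_2=0.
\end{cases}
\end{equation}
The second case occurs only for $d\ge2$. Our main theorem is the following.

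\begin{theorem}\label{main}
Let $f\in\cS'(\rd)$ and $Wf\in M^{p,q}(\rdd)$. For every $z\in\rdd$ and every $\zeta\ne0$,
\[
(z,\zeta)\notin WF_{\Fur L^q_s}(Qf)\qquad\text{whenever }s\le s(\zeta).
\]
\end{theorem}

The first case of \eqref{exponent} is \eqref{old}, and the other two complete it. For $p=\infty$ the three exponents are
\[
2,\qquad\min\Big\{\frac{q+1}{2q},\frac2q\Big\},\qquad\frac1q.
\]
Notice that on the cone the decay index $p$ affects the local regularity as soon as $p<q$. Taking $p=q=2$ we obtain a statement about signals of finite energy.

\begin{corollary}
If $f\in L^2(\rd)$, then $Qf\in H^{1/2}_{loc}(\rdd)$. Moreover, $Qf$ is microlocally in $H^{3/4}$ at every $(z,\zeta)$ with $\zeta_1\ne0$ and $\zeta_2\ne0$.
\end{corollary}

None of the exponents can be increased, at any point or in any direction.

\begin{theorem}\label{sharp}
For all $d\ge1$ and $1\le p,q\le\infty$ there is a signal $f\in M^{q,q}(\rd)$, with $Wf\in M^{p,q}(\rdd)$, such that for every $s\in\R$
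\[
WF_{\Fur L^q_s}(Qf)=\rdd\times\{\zeta\ne0:\ s(\zeta)<s\}.
\]
\end{theorem}

The introduction of \cite{CGN} proposes the study of other product kernels, and anticipates better results for the Gaussian. It turns out that the improvement is confined to the complement of the cone.

\begin{theorem}\label{kernels}
Let $\Phi=\sinc^n$ with an integer $n\ge1$, or let $\Phi\in\cS(\R)$ with $\int\Phi\ne0$. Then Theorems \ref{global}, \ref{main} and \ref{sharp} hold for $Q_\Phi$, provided the value $2$ in \eqref{exponent} is replaced by $2n$ in the first case and by $+\infty$ in the second. The two exponents on the cone are unchanged.
\end{theorem}

Two classical ideas lie behind the proofs. The $\tau$-Wigner distributions solve a non-elliptic Schr\"odinger equation in the variable $\tau$, so the $H^{1/2}_{loc}$ regularity can also be seen as an instance of the local smoothing effect; cf.\ \cite{KPV}. The larger exponent $s_*$ exploits the quadratic dependence of $Wf$ on $f$. It comes from a relative of the planar $L^{3/2}\to L^3$ bound for the Radon transform \cite{OS}, which we prove by counting lines through pairs of points, in the spirit of \cite{Drury}.

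Section 2 fixes the notation and recalls the tools. Section 3 bounds $Q_\Phi f$ by integrals along lines and estimates those integrals. The positive results are deduced in Section 4, and their optimality is proved in Section 5. We work throughout with a function $\Phi$ as in Theorem \ref{kernels}, and $s(\zeta)$ denotes the corresponding exponent. That theorem is therefore proved together with the others.

\section{Preliminaries}
\subsection{Notation}
Points of $\rdd$ are written $z=(x,\omega)$, $\zeta=(\zeta_1,\zeta_2)$, $w=(w_1,w_2)$, and so on. We set
\[
\tz=(\zeta_1,-\zeta_2),\qquad\langle\zeta\rangle=(1+|\zeta|^2)^{1/2},\qquad\sigma(\zeta,z)=\zeta_2\cdot x-\zeta_1\cdot\omega,
\]
and
\[
\Fs U(\zeta)=\int_{\rdd}e^{-2\pi i\sigma(\zeta,z)}U(z)\,dz=\widehat U(\zeta_2,-\zeta_1).
\]
The time-frequency shifts are $\pi(w)f(y)=e^{2\pi iw_2\cdot y}f(y-w_1)$, and $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$. Constants implicit in $\lesssim$, $\gtrsim$, $\asymp$ may depend on the dimension, the exponents, $\Phi$, the windows and the cones. They do not depend on the signal.

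\subsection{The $\tau$-Wigner distributions \cite{BDO,G}}
We use the centered parameter $t=\tau-1/2\in\R$:
\[
W_t(f,g)(x,\omega)=\int_{\rd}f\big(x+(\tfrac12+t)y\big)\overline{g\big(x-(\tfrac12-t)y\big)}e^{-2\pi iy\cdot\omega}\,dy.
\]
Thus $W=W_0$, and we write $W_tf=W_t(f,f)$. Changes of variables give
\begin{align}
\Fs W_t(f,g)(\zeta)&=e^{2\pi it\zeta_1\cdot\zeta_2}\Fs W(f,g)(\zeta),\label{chirp}\\
W_t(\pi(w)f,\pi(w')g)(z)&=e^{2\pi i(w_1-w_1')\cdot c_2}e^{2\pi i\sigma(w-w',z)}W_t(f,g)(z-c),\label{cov}
\end{align}
where
\[
c=(c_1,c_2)=c_t(w,w')=\tfrac12(w+w')-t(\tilde w-\tilde w').
\]
Put $m=\widehat\Phi$, which is either a centered B-spline or a Schwartz function. In both cases $m$ is bounded and rapidly decreasing, and it is continuous and nonzero at $0$. By \eqref{defQ} and \eqref{chirp}, the sesquilinear form of $Q_\Phi$ is
\begin{equation}\label{average}
Q_\Phi(f,g)=\int_\R m(t)W_t(f,g)\,dt,
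\end{equation}
the integral converging weakly in $\cS'(\rdd)$. Under $\Fs$ the operator $P=\nabla_x\cdot\nabla_\omega$ becomes multiplication by $4\pi^2\zeta_1\cdot\zeta_2$. Hence
\begin{equation}\label{pde}
P^nQ_{\sinc^n}(f,g)=(2\pi i)^n\sum_{k=0}^n(-1)^k\binom nkW_{k-n/2}(f,g).
\end{equation}

\subsection{Modulation spaces \cite{G}}
For a signal $f$ let $Vf(w)=\langle f,\pi(w)\varphi\rangle$. The Banach space $M^q=M^{q,q}(\rd)$ has norm $\|Vf\|_{L^q}$. For $U\in\cS'(\rdd)$ and $\Psi\in\cS(\rdd)$ let
\[
\cV_\Psi U(z,\zeta)=\Fs\big[U\,\overline{\Psi(\cdot-z)}\big](\zeta),\qquad\cV=\cV_{W\varphi}.
\]
The space $M^{p,q}_s(\rdd)$ is defined by the norm
\[
\|U\|_{M^{p,q}_s}=\big\|\langle\zeta\rangle^s\|\cV U(\cdot,\zeta)\|_{L^p}\big\|_{L^q_\zeta},
\]
and $M^{p,q}=M^{p,q}_0$. These spaces increase with $p$ and $q$. Every nonzero Schwartz window gives an equivalent norm, because \cite[Lemma 11.3.3]{G}
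\begin{equation}\label{window}
|\cV_\Psi U|\le\|\Psi'\|_{L^2}^{-2}\,|\cV_{\Psi'}U|*|\cV_\Psi\Psi'|.
\end{equation}
Moyal's formula and \eqref{cov} give the well-known identity
\begin{equation}\label{magic}
|\cV W(f,g)(z,\zeta)|=|Vf(z+\zeta/2)|\,|Vg(z-\zeta/2)|.
\end{equation}
Since $r\le q$, Fubini's theorem and Minkowski's inequality yield
\begin{equation}\label{norms}
\begin{gathered}
\|f\|_{M^q}^2=\|Wf\|_{M^{q,q}}\lesssim\|Wf\|_{M^{r,q}},\\
\|W(f,g)\|_{M^{r,q}}=\|W(g,f)\|_{M^{r,q}}\le\|f\|_{M^r}\|g\|_{M^q}.
\end{gathered}
\end{equation}

\begin{lemma}\label{hyp}
If $f\in\cS'(\rd)$ and $Wf\in M^{p,q}$, then $f\in M^q$ and $Wf\in M^{r,q}$.
\end{lemma}
\begin{proof}
We may assume that $Vf(w)\ne0$ for some $w$. Taking $z=w+\zeta/2$ in \eqref{magic}, we get $|Vf(w)|\,\|Vf\|_{L^q}\le\|Wf\|_{M^{\infty,q}}<\infty$. So $f\in M^q$, and $Wf\in M^{p,q}\cap M^{q,q}=M^{r,q}$.
\end{proof}

\subsection{Slowly varying functions}
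We call a Borel function $H\ge0$ on $\R^k$ \emph{slowly varying} if $H(w')\le C_0H(w)$ whenever $|w-w'|\le1$. Translates, products and positive powers of such functions are slowly varying, and so are their convolutions with nonnegative functions. For every affine subspace $\Pi\subset\R^k$, points included,
\begin{equation}\label{trace}
\int_\Pi H\lesssim\int_{\R^k}H,
\end{equation}
with a constant depending only on $k$ and $C_0$. To see this, average over the translates of $\Pi$ by normal vectors of length at most $1$. In our applications $C_0$ depends only on the dimension and the exponents.

\subsection{Fourier--Lebesgue wave-front sets \cite{PTT}}
For $\zeta^0\ne0$, the relation $(z,\zeta^0)\notin WF_{\Fur L^q_s}(U)$ means that
\begin{equation}\label{wf}
\big\|\langle\zeta\rangle^s\widehat{\chi U}(\zeta)\big\|_{L^q(\Gamma)}<\infty
\end{equation}
for some $\chi\in C_c^\infty(\rdd)$ with $\chi(z)\ne0$ and some open cone $\Gamma\ni\zeta^0$. We use two standard facts.

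First, \eqref{wf} persists if $\chi$ is multiplied by a smooth function and $\Gamma$ is replaced by a cone whose closure in $\rdd\setminus\{0\}$ lies in $\Gamma$.

Second, if $\zeta_1\cdot\zeta_2\ne0$ and $(z,\zeta)\notin WF_{\Fur L^q_s}(P^nU)$, then $(z,\zeta)\notin WF_{\Fur L^q_{s+2n}}(U)$. This is microlocal elliptic regularity; see \cite[Proposition 2.4]{CGN}.

The function $s(\zeta)$ is invariant under $\zeta\mapsto(\zeta_2,-\zeta_1)$. In proving our theorems we may therefore use $\Fs$ in place of the Fourier transform in \eqref{wf}, and we shall do so.

\section{Time-frequency analysis of the interferences}
\subsection{Reduction to integrals along lines}
We have $\Fs W\varphi(\zeta)=e^{-\pi|\zeta|^2/2}$. By \eqref{chirp}, each Schwartz seminorm of $W_t\varphi$ grows at most polynomially in $t$. Hence, by \eqref{cov}, for every $\Psi\in\cS(\rdd)$ and $M>0$ there is $M'$ such that
\begin{equation}\label{atoms}
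|\cV_\Psi W_t(\pi(w)\varphi,\pi(w')\varphi)(z,\zeta)|\lesssim\langle t\rangle^{M'}(1+|y|+|\eta|)^{-M},
\end{equation}
where $y=z-c_t(w,w')$ and $\eta=\zeta-(w-w')$.

For $f\in M^\infty$ we introduce the slowly varying functions
\[
f^*=|Vf|*\langle\cdot\rangle^{-2d-1},\qquad H_\zeta(z)=f^*(z+\zeta/2)f^*(z-\zeta/2).
\]
Translating either factor on the right of \eqref{magic} does not change its mixed norm. So Minkowski's inequality gives
\begin{equation}\label{Hnorm}
\big\|\,\|H_\zeta\|_{L^r}\big\|_{L^q_\zeta}\lesssim\|Wf\|_{M^{r,q}}.
\end{equation}
The next bound is a version, with a window independent of $t$, of the known formula for the short-time Fourier transform of $W_tf$; cf.\ \cite{CDT}.

\begin{proposition}\label{pointwise}
Let $\Psi\in\cS(\rdd)$. There is $k$ such that, for all $f\in M^\infty$,
\[
|\cV_\Psi W_tf(z,\zeta)|\lesssim\langle t\rangle^kH_\zeta(z+t\tz).
\]
Consequently, with the bounded and rapidly decreasing weight $\mu(t)=\langle t\rangle^k|m(t)|$,
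\begin{equation}\label{line}
|\cV_\Psi Q_\Phi f(z,\zeta)|\lesssim\int_\R H_\zeta(z+t\tz)\mu(t)\,dt.
\end{equation}
\end{proposition}
\begin{proof}
The inversion formula for the short-time Fourier transform, applied to $f\otimes\bar f$, gives
\[
W_tf=\iint Vf(w)\overline{Vf(w')}\,W_t(\pi(w)\varphi,\pi(w')\varphi)\,dw\,dw'
\]
weakly in $\cS'$. With $y,\eta$ as in \eqref{atoms},
\begin{align*}
z+t\tz+\zeta/2-w&=y+t\tilde\eta+\eta/2,\\
z+t\tz-\zeta/2-w'&=y+t\tilde\eta-\eta/2.
\end{align*}
For $M=4d+2$ the right-hand side of \eqref{atoms} is therefore at most a constant times
\[
\langle t\rangle^{M+M'}\langle z+t\tz+\zeta/2-w\rangle^{-2d-1}\langle z+t\tz-\zeta/2-w'\rangle^{-2d-1}.
\]
Integration in $w,w'$ gives the first claim, and \eqref{average} gives the second.
\end{proof}

\subsection{Counting lines through pairs of points}
\begin{lemma}\label{twopoint}
If $G$ is slowly varying on $\rdd\times\rdd$, then
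\[
\int_{\rdd}|\zeta_1||\zeta_2|\int_0^\infty\!\!\int_0^\infty(t+t')\,G\big(t\tz+\tfrac\zeta2,\,t'\tz-\tfrac\zeta2\big)\,dt\,dt'\,d\zeta\lesssim\|G\|_{L^1}.
\]
\end{lemma}
\begin{proof}
Let $D=(t+\frac12)(t'+\frac12)\ge\frac14$ and
\[
x=(t+\tfrac12)\zeta_1,\quad y=-(t'+\tfrac12)\zeta_2,\quad\alpha=\frac{t'-\frac12}{t+\frac12},\quad\beta=\frac{t-\frac12}{t'+\frac12}.
\]
The two arguments of $G$ become $(x,\beta y)$ and $(\alpha x,y)$. One computes
\[
1-\alpha\beta=\frac{t+t'}D,\qquad\Big|\frac{\partial(\alpha,\beta)}{\partial(t,t')}\Big|=\frac{t+t'}{D^2}.
\]
Given $(\alpha,\beta)$, the pair $(t,t')$ solves a linear system with determinant $\pm(1-\alpha\beta)\ne0$. So the change of variables is injective, and
\[
|x||y|\,dx\,dy\,d\alpha\,d\beta=D^{d-1}(t+t')|\zeta_1||\zeta_2|\,d\zeta\,dt\,dt'.
\]
The integral in the statement is thus at most
\[
4^{d-1}\int_{\rdd}\Big(\int_{\R^2}G\big((x,\beta y),(\alpha x,y)\big)|x||y|\,d\alpha\,d\beta\Big)dx\,dy.
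\]
For $x,y\neq0$, the inner integral is the integral of $G((x,\cdot),(\cdot,y))$ over a two-dimensional plane of $\rdd$. Now apply \eqref{trace}.
\end{proof}

The following estimate is the source of the exponent $s_*$. We write $L^\gamma(\mu)$ for $L^\gamma(\R,\mu(t)\,dt)$, also when $0<\gamma<1$.

\begin{proposition}\label{key}
Let $F$ be slowly varying on $\rdd$, and let $\mu\ge0$ be bounded and rapidly decreasing. Put
\[
R(\zeta)=\int_{\rdd}F(w+\zeta)F(w)\,dw,\qquad h_\zeta(t)=\Big(F\big(t\tz+\tfrac\zeta2\big)F\big(t\tz-\tfrac\zeta2\big)\Big)^{1/2}.
\]
If $1\le\lambda<\infty$ and $\gamma=\min\{1,2\lambda/(\lambda+2)\}$, then
\begin{equation}\label{keyest}
\int_{\rdd}|\zeta_1||\zeta_2||\zeta|^{\lambda-1}\|h_\zeta\|_{L^\gamma(\mu)}^{2\lambda}\,d\zeta\lesssim\|R\|_{L^\lambda}^\lambda.
\end{equation}
\end{proposition}
\begin{proof}
We may assume $R\in L^\lambda$. Being slowly varying, $R$ is then finite everywhere. Exchanging the two factors of $\rd\times\rd$, both in $F$ and in $\zeta$, replaces $t$ by $-t$. It is therefore enough to prove \eqref{keyest} with $h=h_\zeta\mathbf 1_{(0,\infty)}$ in place of $h_\zeta$.

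\smallskip
\emph{Step 1: a bound for pairs of points.} For fixed $\zeta\neq0$ set $F_\pm(t)=F(t\tz\pm\zeta/2)$ and
\begin{gather*}
\rho(\tau)=\int_\R h(t+\tau)h(t)\,dt,\\
J(\zeta)=\int_0^\infty\!\!\int_0^\infty(t+t')h(t)h(t')\rho(t-t')^{\lambda-1}\,dt\,dt'.
\end{gather*}
Restrict the integral defining $R(\zeta+\tau\tz)$ to the line $w=t\tz-\zeta/2$. By \eqref{trace},
\begin{equation}\label{Rline}
|\zeta|\int_\R F_+(t+\tau)F_-(t)\,dt\lesssim R(\zeta+\tau\tz).
\end{equation}
Since $h(t+\tau)h(t)\le(F_+(t+\tau)F_-(t))^{1/2}(F_+(t)F_-(t+\tau))^{1/2}$, the Cauchy--Schwarz inequality gives
\[
|\zeta|\rho(\tau)\lesssim R(\zeta+\tau\tz)^{1/2}R(\zeta-\tau\tz)^{1/2}.
\]
Consider the slowly varying function $G(w,w')=F(w)F(w')R(w-w')^{\lambda-1}$, whose integral is $\|R\|_{L^\lambda}^\lambda$. Its value at the point appearing in Lemma \ref{twopoint} is
\[
g(t,t')=F_+(t)F_-(t')R\big(\zeta+(t-t')\tz\big)^{\lambda-1},
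\]
and
\[
g(t,t')+g(t',t)\ge2\sqrt{g(t,t')g(t',t)}\gtrsim|\zeta|^{\lambda-1}h(t)h(t')\rho(t-t')^{\lambda-1}.
\]
The weight $t+t'$ is symmetric, so the lemma yields
\begin{equation}\label{Jbound}
\int_{\rdd}|\zeta_1||\zeta_2||\zeta|^{\lambda-1}J(\zeta)\,d\zeta\lesssim\|R\|_{L^\lambda}^\lambda.
\end{equation}

\smallskip
\emph{Step 2: dyadic summation.} Fix $\zeta$ with $J=J(\zeta)<\infty$. For $k\in\Z$ let $I_k=[2^k,2^{k+1})$, $h_k=h\mathbf 1_{I_k}$ and $b_k=\int h_k$. For $j\le k$, the function $\rho_{jk}(\tau)=\int h_k(t+\tau)h_j(t)\,dt$ is at most $\rho$, has integral $b_jb_k$, and is supported in an interval of length at most $2^{k+1}$. Restricting the integral $J$ to $I_k\times I_j$ and using H\"older's inequality, we get
\[
J\ge2^k\int_\R\rho_{jk}^\lambda\gtrsim2^{k(2-\lambda)}(b_jb_k)^\lambda.
\]
With $\delta=1/\lambda-1/2$, this reads
\begin{equation}\label{dyadic}
b_jb_k\lesssim2^{-2k\delta}J^{1/\lambda},\qquad j\le k.
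\end{equation}

If $\lambda>2$, then $\gamma=1$ and $b_k\lesssim2^{k|\delta|}J^{1/(2\lambda)}$. The series $\sum_k2^{k|\delta|}\sup_{I_k}\mu$ converges, so $\|h\|_{L^1(\mu)}^{2\lambda}\lesssim J$.

If $\lambda<2$, then $\delta=1/\gamma-1>0$. By \eqref{dyadic}, the numbers $a_k=2^{k\delta}b_k$ satisfy $a_ja_k\lesssim2^{-\delta|j-k|}J^{1/\lambda}$ for all $j,k$. In particular they are bounded. Choose $j$ with $2a_j\ge\sup_ka_k$. Then $a_k^2\lesssim2^{-\delta|j-k|}J^{1/\lambda}$ for all $k$, and
\[
\int_\R h^\gamma\le\sum_k2^{k(1-\gamma)}b_k^\gamma=\sum_ka_k^\gamma\lesssim J^{\gamma/(2\lambda)}.
\]

In both cases \eqref{keyest} follows from \eqref{Jbound}. If $\lambda=2$, then $\gamma=1$ and \eqref{dyadic} gives $b_k\lesssim J^{1/4}$. This controls $\int_{1/4}^\infty h\mu$, but small values of $t$ need another argument.

\smallskip
\emph{Step 3: the case $\lambda=2$.} We have $h_\zeta\le F_++F_-$, and the substitution $(t,\zeta)\mapsto(-t,-\zeta)$ exchanges $F_+$ and $F_-$. So it remains to prove
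\begin{equation}\label{critical}
\int_{\rdd}|\zeta_1||\zeta_2||\zeta|\Big(\int_{-1/4}^{1/4}F\big(t\tz+\tfrac\zeta2\big)\,dt\Big)^4d\zeta\lesssim\|R\|_{L^2}^2.
\end{equation}
Write $\zeta=(\alpha e,\beta e')$ with $\alpha,\beta>0$ and $e,e'\in S^{d-1}$, so that $d\zeta=(\alpha\beta)^{d-1}d\alpha\,d\beta\,de\,de'$. Fix $e,e'$. For $y\in\R^2$ put
\[
\iota y=(y_1e,y_2e'),\qquad u(y)=|y_1y_2|^{(d-1)/4}F(\iota y)\mathbf 1_{(0,\infty)^2}(y).
\]
Let $Xu(\ell)$ be the integral of $u$ on the line $\ell=\{y:y\cdot\vartheta=\varrho\}$, where $\vartheta\in S^1$ and $\varrho\in\R$, and let $d\ell=d\varrho\,d\vartheta$.

We have $t\tz+\zeta/2=\iota((\frac12+t)\alpha,(\frac12-t)\beta)$. The argument of $\iota$ runs with speed $|\zeta|$ along the line with $\vartheta=(\beta,\alpha)/|\zeta|$ and $\varrho=\alpha\beta/|\zeta|$. This parametrization of lines by $(\alpha,\beta)$ is injective, and $d\ell=\alpha\beta|\zeta|^{-3}d\alpha\,d\beta$. Also $\frac12\pm t\ge\frac14$. Hence the integral in $\alpha,\beta$ on the left of \eqref{critical} is $\lesssim\int(Xu)^4\,d\ell$.

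Since $u(y)\lesssim u(y+y')$ for $y'\in[0,1]^2$, we have $u\lesssim u*\phi$, where $\phi(y)=e^{-\pi|y|^2}$. For $u_0$ bounded with compact support, the Fourier slice theorem and the inequalities of Hausdorff--Young and H\"older give
\begin{align*}
\|X(u_0*\phi)(\vartheta,\cdot)\|_{L^4(\R)}&\le\big\|\widehat{u_0}(\xi\vartheta)e^{-\pi\xi^2}\big\|_{L^{4/3}_\xi}\\
&\le\big\||\xi|^{1/4}\widehat{u_0}(\xi\vartheta)\big\|_{L^4_\xi}\big\||\xi|^{-1/4}e^{-\pi\xi^2}\big\|_{L^2_\xi}.
\end{align*}
Thus $\int(X(u_0*\phi))^4d\ell\lesssim\|\widehat{u_0}\|_{L^4}^4$. We apply this to truncations of $u$. By Plancherel's theorem and monotone convergence,
\[
\int(Xu)^4d\ell\lesssim\iiint u(y)u(y')u(y'')u(y''-y+y')\,dy''\,dy'\,dy.
\]
Bound the product of the four power weights by the mean of their fourth powers. The four resulting integrals are equal by symmetry. Using \eqref{trace} on the plane $\iota\R^2$, first in $y''$ and then in $y'$, we obtain
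\begin{align*}
\int(Xu)^4d\ell&\lesssim\int_{(0,\infty)^2}(y_1y_2)^{d-1}F(\iota y)\int_{\R^2}F(\iota y')R(\iota y-\iota y')\,dy'\,dy\\
&\lesssim\int_{(0,\infty)^2}(y_1y_2)^{d-1}F(\iota y)(F*R)(\iota y)\,dy.
\end{align*}
The integral of the last expression in $e,e'$ equals $\int_{\rdd}F\,(F*R)=\|R\|_{L^2}^2$. This proves \eqref{critical}.
\end{proof}

\section{Smoothness in every direction}
Let $Wf\in M^{p,q}$. By Lemma \ref{hyp}, $f\in M^q\subset M^\infty$ and the right-hand side of \eqref{Hnorm} is finite.

\begin{proof}[Proof of Theorem \ref{global}]
By \eqref{line} and Minkowski's inequality,
\[
\|\cV Q_\Phi f(\cdot,\zeta)\|_{L^r}\lesssim\|H_\zeta\|_{L^r}.
\]
Together with \eqref{Hnorm}, this settles the case $r=\infty$. For $r<\infty$, apply \eqref{trace} to $H_\zeta^r$ on points and on lines:
\[
\|H_\zeta\|_{L^\infty}\lesssim\|H_\zeta\|_{L^r},\qquad|\zeta|\int_\R H_\zeta(z+t\tz)^r\,dt\lesssim\|H_\zeta\|_{L^r}^r.
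\]
H\"older's inequality in \eqref{line} then gives
\[
\|\cV Q_\Phi f(\cdot,\zeta)\|_{L^\infty}\lesssim\langle\zeta\rangle^{-1/r}\|H_\zeta\|_{L^r}.
\]
Combining the $L^r$ and $L^\infty$ bounds, we find
\[
\|\cV Q_\Phi f(\cdot,\zeta)\|_{L^{p_1}}\lesssim\langle\zeta\rangle^{1/p_1-1/r}\|H_\zeta\|_{L^r},
\]
and \eqref{Hnorm} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\chi\in C_c^\infty(\rdd)$, and note that $\Fs[\chi U]=\cV_{\bar\chi}U(0,\cdot)$.

\smallskip
\emph{The exponent $1/r$.} Theorem \ref{global} with $p_1=\infty$ shows that $\langle\zeta\rangle^{1/r}\Fs[\chi Q_\Phi f]\in L^q(\rdd)$. This proves the third case of \eqref{exponent}, and also the second when $q=\infty$.

\smallskip
\emph{The exponent $s_*$ for $q<\infty$.} We use Proposition \ref{key} with $F=(f^*)^r$ and $\lambda=q/r$. Then $R(\zeta)=\|H_\zeta\|_{L^r}^r$, so $R\in L^\lambda$ by \eqref{Hnorm}. Moreover $H_\zeta(t\tz)=h_\zeta(t)^{2/r}$, so \eqref{line} becomes
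\[
|\Fs[\chi Q_\Phi f](\zeta)|^q\lesssim\|h_\zeta\|_{L^{2/r}(\mu)}^{2\lambda}.
\]
Let $\Gamma=\{\zeta:|\zeta_1||\zeta_2|>\epsilon|\zeta|^2\}$, with $\epsilon>0$. The functions
\[
A(\zeta)=|\zeta|^\lambda\|h_\zeta\|_{L^2(\mu)}^{2\lambda},\qquad B(\zeta)=|\zeta|^{\lambda+1}\|h_\zeta\|_{L^\gamma(\mu)}^{2\lambda}
\]
are integrable on $\Gamma$. For $A$ this follows from \eqref{Rline} with $\tau=0$, and for $B$ from \eqref{keyest}. Set
\[
\theta=\min\{1,\ (r-1)\lambda/2,\ r-1\},\qquad\text{so that}\qquad s_*q=\lambda+\theta.
\]
Since $2/\gamma-1=\max\{1,2/\lambda\}$, we have $(1-\theta)/2+\theta/\gamma\le r/2$. The measure $\mu\,dt$ is finite, so H\"older's inequality gives
\[
\|h_\zeta\|_{L^{2/r}(\mu)}\lesssim\|h_\zeta\|_{L^2(\mu)}^{1-\theta}\|h_\zeta\|_{L^\gamma(\mu)}^\theta.
\]
Therefore
\[
|\zeta|^{s_*q}|\Fs[\chi Q_\Phi f](\zeta)|^q\lesssim A(\zeta)^{1-\theta}B(\zeta)^\theta\le A(\zeta)+B(\zeta),
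\]
which is integrable on $\Gamma$. The function $\Fs[\chi Q_\Phi f]$ is locally bounded, and every direction with $\zeta_1\ne0$, $\zeta_2\ne0$ lies in such a cone. This proves the second case.

\smallskip
\emph{Directions outside the cone.} For $\Phi=\sinc^n$ this is the result of \cite{CGN,CGDN}, whose argument we recall. By \eqref{pde}, Proposition \ref{pointwise} and \eqref{Hnorm}, $P^nQ_\Phi f\in M^{r,q}\subset M^{\infty,q}$. So its $\Fur L^q_0$ wave-front set is empty, and microlocal elliptic regularity gives $2n$ derivatives where $\zeta_1\cdot\zeta_2\ne0$.

Finally, let $\Phi\in\cS(\R)$ and $|\zeta_1\cdot\zeta_2|>\epsilon|\zeta|^2$. The number $\Fs[\chi Q_\Phi f](\zeta)$ is the value of the temperate distribution $\Fs Wf$ on the test function
\[
\eta\mapsto\Phi(\eta_1\cdot\eta_2)\,\Fs\chi(\zeta-\eta).
\]
Each Schwartz seminorm of this function is $O(\langle\zeta\rangle^{-M})$ for every $M$. Indeed, where $|\eta-\zeta|\le\epsilon|\zeta|/4$ we have $|\eta_1\cdot\eta_2|\gtrsim|\zeta|^2$, and we use the decay of $\Phi$ and its derivatives. Elsewhere we use the decay of the second factor. Thus $\Fs[\chi Q_\Phi f]$ decreases rapidly on this cone.
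\end{proof}

\section{Negative results (proof of Theorem \ref{sharp})}
The examples are sums of Gaussian atoms. We first show that, on the cone, their interferences can be arranged to add up without cancellation. Set
\[
\kappa_t(c,\eta)=\Fs\big[W\varphi\cdot W_t\varphi(\cdot-c)\big](\eta),
\]
a continuous function of $(t,c,\eta)$.

\begin{lemma}\label{positive}
Let $a,b\in\rd$ with $a\cdot b=0$, and let $\Pi=\R a\times\R b$. Then $\kappa_t(c,\eta)>0$ for all $t\in\R$ and $c,\eta\in\Pi$. Moreover, for $w,w',\zeta\in\Pi$,
\[
\cV W_t(\pi(w)\varphi,\pi(w')\varphi)(0,\zeta)=\kappa_t\big(c_t(w,w'),\zeta-w+w'\big)>0.
\]
\end{lemma}
\begin{proof}
The identity follows from \eqref{cov}, because $c_t(w,w')\in\Pi$ and hence $(w_1-w_1')\cdot c_2=0$. By \eqref{chirp},
\[
\kappa_t(c,\eta)=\int_{\rdd}e^{-\frac\pi2(|\eta-\xi|^2+|\xi|^2)}e^{2\pi i(t\xi_1\cdot\xi_2-\xi_2\cdot c_1+\xi_1\cdot c_2)}\,d\xi.
\]
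Choose an orthonormal basis of $\rd$ containing the normalizations of the nonzero vectors among $a,b$. The integral splits into a product of $d$ integrals of the same form over $\R^2$. In each of them, either $c_2=\eta_2=0$ or $c_1=\eta_1=0$. In the first case, integration in $\xi_2$ leaves
\[
\int_\R e^{-\frac\pi2((\eta_1-\xi_1)^2+\xi_1^2)}e^{-\pi(t\xi_1-c_1)^2}\,d\xi_1>0.
\]
In the second case we integrate in $\xi_1$ first and conclude in the same way.
\end{proof}

\begin{proposition}\label{necessary}
Let $s\ge0$, let $\chi\in C_c^\infty(\rdd)\setminus\{0\}$, and let $\Gamma\subset\rdd\setminus\{0\}$ be an open cone. Suppose that
\begin{equation}\label{test}
\big\|\langle\zeta\rangle^s\Fs[\chi Q_\Phi u]\big\|_{L^q(\Gamma)}\lesssim\|Wu\|_{M^{r,q}}\qquad\text{for all }u\in\cS(\rd).
\end{equation}
Then $s\le s(\zeta^0)$ for every $\zeta^0\in\Gamma$.
\end{proposition}
\begin{proof}
We may assume $|\zeta^0|=1$. Put $v=(\zeta^0_1,-\zeta^0_2)$, and fix $0<\epsilon_0<1/4$ such that the ball $B(\zeta^0,2\epsilon_0)$ lies in $\Gamma$. Below, $N$ is a large parameter and no constant depends on it.

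\smallskip
\emph{Step 1: sampling.} For $f,g\in\cS(\rd)$ let
\[
[f,g]=\|Wf\|_{M^{r,q}}+\|Wg\|_{M^{r,q}}+\|W(f,g)\|_{M^{r,q}}.
\]
We claim that, for each $\Psi\in\cS(\rdd)$ and uniformly over the $1$-separated sets $\Lambda\subset B(N\zeta^0,\epsilon_0N)$,
\begin{equation}\label{sample}
\|\cV_\Psi Q_\Phi(f,g)(0,\cdot)\|_{\ell^q(\Lambda)}\lesssim N^{-s}[f,g].
\end{equation}
By polarization we may take $f=g=u$. Apply \eqref{test} to the time-frequency shifts of $u$. By \eqref{cov},
\[
\sup_z\|\cV_{\bar\chi}Q_\Phi u(z,\cdot)\|_{L^q(B(N\zeta^0,2\epsilon_0N))}\lesssim N^{-s}\|Wu\|_{M^{r,q}}.
\]
Also $\|\cV_{\bar\chi}Q_\Phi u\|_{L^\infty}\lesssim\|u\|_{M^\infty}^2\lesssim\|Wu\|_{M^{r,q}}$, by \eqref{line} and \eqref{norms}. For every $M$, \eqref{window} gives
\[
|\cV_\Psi Q_\Phi u(0,\zeta)|\lesssim\iint\langle z\rangle^{-M}\langle\zeta-\eta\rangle^{-M}|\cV_{\bar\chi}Q_\Phi u(z,\eta)|\,dz\,d\eta.
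\]
The part with $\eta\in B(N\zeta^0,2\epsilon_0N)$ satisfies \eqref{sample}, by Minkowski's inequality in $z$ and Schur's test in $(\zeta,\eta)$. In the remaining part $|\zeta-\eta|\ge\epsilon_0N$. Since $\#\Lambda\lesssim N^{2d}$, that part also satisfies \eqref{sample} when $M$ is large.

\smallskip
\emph{Step 2: directions outside the cone.} There is nothing to prove for $\Phi\in\cS(\R)$. For $\Phi=\sinc^n$ take $f=\pi(w)\varphi$ and $g=\pi(w')\varphi$, with
\[
w=\tfrac N2(-nv+\zeta^0),\qquad w'=\tfrac N2(-nv-\zeta^0).
\]
Then $[f,g]$ is independent of $N$, $w-w'=N\zeta^0$, and $c_{k-n/2}(w,w')=-kNv$. Apply $\cV$ to \eqref{pde} at the point $(0,N\zeta^0)$. The terms with $k\ge1$ tend to $0$ by \eqref{atoms}. The term with $k=0$ has modulus $(2\pi)^n\kappa_{-n/2}(0,0)>0$.

On the other hand, integration by parts gives
\[
\cV(P^nU)(0,\zeta)=\sum_{|\alpha|\le2n}\zeta^\alpha\,\cV_{\Psi_\alpha}U(0,\zeta)
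\]
for certain fixed $\Psi_\alpha\in\cS(\rdd)$. So \eqref{sample} yields $1\lesssim N^{2n-s}$, that is, $s\le2n$.

\smallskip
\emph{Step 3: two parallel rows of atoms.} From now on $\zeta^0_1\cdot\zeta^0_2=0$. Choose $\delta>0$ such that $\operatorname{Re}(m(t)/m(0))\ge1/2$ for $|t|\le\delta$, and let $\epsilon=\frac14\min\{\delta,\epsilon_0\}$. Given $1\le K\le\epsilon N$ and a nonempty set $S\subset\Z\cap[-K,K]$, define
\begin{gather*}
w_j=jv+\tfrac N2\zeta^0,\qquad w_k'=kv-\tfrac N2\zeta^0,\\
f=\sum_{j\in S}\pi(w_j)\varphi,\qquad g=\sum_{k\in S}\pi(w_k')\varphi.
\end{gather*}
For $l\in S-S$, let $\nu(l)\geq1$ be the number of pairs $(j,k)\in S^2$ with $j-k=l$.

By \eqref{magic}, each of $|\cV Wf|$, $|\cV Wg|$, $|\cV W(f,g)|$ is bounded by a translate of
\[
\sum_{l\in S-S}e^{-\pi|\zeta-lv|^2/4}\sum_{j-k=l}e^{-\pi|z-\frac{j+k}2v|^2}.
\]
The centers in the inner sum are $1$-separated, so its $L^r$ norm is $\lesssim\nu(l)^{1/r}$. The points $lv$ are $1$-separated too. Hence
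\begin{equation}\label{upper}
[f,g]\lesssim\|\nu^{1/r}\|_{\ell^q(S-S)}.
\end{equation}

We claim that, for large $N$ and $l\in S-S$,
\begin{equation}\label{lower}
|\cV Q_\Phi(f,g)(0,N\zeta^0+lv)|\gtrsim\nu(l)/N
\end{equation}
in each of the following cases:
\[
\text{(a) }l=0;\qquad\text{(b) }K\le\sqrt N;\qquad\text{(c) }\zeta_1^0=0\text{ or }\zeta_2^0=0.
\]
All the points involved lie in $\Pi=\R\zeta_1^0\times\R\zeta_2^0$. By Lemma \ref{positive},
\[
\cV Q_\Phi(f,g)(0,N\zeta^0+lv)=\sum_{j,k\in S}\int_\R m(t)\,\kappa_t\big(c_t^{jk},(l-j+k)v\big)\,dt,
\]
where all the values of $\kappa_t$ are positive and
\[
c_t^{jk}=c_t(w_j,w_k')=\big(\tfrac{j+k}2-tN\big)v-t(j-k)\zeta^0.
\]
For $|t|>\delta$ we have $|c_t^{jk}|\ge|t|(N-2K)-K\ge\delta N/4$. By \eqref{atoms}, these values of $t$ contribute $O(N^{-M})$ in total, for every $M$. For $|t|\le\delta$, every integrand has positive real part after division by $m(0)$. We may therefore keep only the pairs with $j-k=l$.

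For such a pair, set $t_{jk}=(j+k)/(2N)$ in cases (a) and (b). In case (c) we have $\zeta^0=\pm v$, and we set $t_{jk}=(j+k)/(2(N\pm l))$. In all cases $|t_{jk}|\le2\epsilon\le\delta/2$. At $t=t_{jk}$ the center $c_t^{jk}$ vanishes in cases (a) and (c), and has length at most $2K^2/N\le2$ in case (b). Since $|\partial_tc_t^{jk}|\le2N$, we get $|c_t^{jk}|\le4$ for $|t-t_{jk}|\le1/N$. On this interval $\kappa_t(c_t^{jk},0)\gtrsim1$, by positivity and compactness. So each of the $\nu(l)$ pairs contributes $\gtrsim1/N$, which proves \eqref{lower}.

\smallskip
\emph{Step 4: the choice of $S$.} First let $S=\Z\cap[-K,K]$. Then
\[
\nu(0)\asymp K,\qquad\|\nu\|_{\ell^q}\asymp K^{1+1/q},\qquad\|\nu^{1/r}\|_{\ell^q}\asymp K^{1/r+1/q}.
\]
We insert \eqref{upper} and \eqref{lower} in \eqref{sample} and let $N\to\infty$. Cases (b) and (c) give $K^{1-1/r}\lesssim N^{1-s}$. In case (c) we take $K=\epsilon N$ and find $s\le1/r$, which settles the directions with $\zeta_1^0=0$ or $\zeta_2^0=0$. For the other directions, (a) with $K=\epsilon N$ and (b) with $K=\sqrt N$ give respectively
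\[
s\le\frac1r+\frac1q,\qquad s\le\frac12+\frac1{2r}.
\]
These two bounds imply $s\le s_*$ unless $2r<q<\infty$.

In that remaining range put $\lambda=q/r>2$, $\rho=N^{-1/\lambda}$ and $K=\epsilon N$. Form $S$ by selecting the integers of $[-K,K]$ independently, each with probability $\rho$. Then $\nu(0)=\#S$ is binomial, with mean $\asymp\rho N$. For $l\ne0$, split the pairs $\{j,j+|l|\}$ according to the parity of $\lfloor j/|l|\rfloor$. The pairs in each class are disjoint. So $\nu(l)$, extended by zero outside $S-S$, is a sum of two binomial variables of mean at most $\rho^2N$, and $\rho^2N\ge1$.

A binomial variable of mean at most $A$, where $A\ge1$, has $\lambda$-th moment $O(A^\lambda)$. Therefore
\[
\mathbb E\sum_l\nu(l)^\lambda\lesssim(\rho N)^\lambda+N(\rho^2N)^\lambda=2(\rho N)^\lambda.
\]
By the inequalities of Markov and Chebyshev, for large $N$ there is a set $S$ with
\[
\nu(0)\gtrsim\rho N,\qquad\|\nu^{1/r}\|_{\ell^q}\lesssim(\rho N)^{1/r}.
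\]
Case (a) now gives $\rho\lesssim N^{-s}(\rho N)^{1/r}$, whence
\[
s\le\frac1\lambda+\frac1r\Big(1-\frac1\lambda\Big)=\frac1r+\frac{r-1}q.
\]
Thus $s\le s_*$ in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use Baire's theorem. Equip the set $\{f\in M^q:Wf\in M^{r,q}\}$ with the metric
\[
\operatorname{dist}(f,g)=\|f-g\|_{M^q}+\|Wf-Wg\|_{M^{r,q}}.
\]
It is complete, because $W:M^q\to M^{q,q}$ is continuous by \eqref{magic}. Let $\mathcal X$ be the closure of $\cS(\rd)$ in this space.

For each ball of $\rdd$ with rational center and radius, choose a nonzero function $\chi\in C_c^\infty$ supported in it. Choose also a countable base of open cones $\Gamma$ in $\rdd\setminus\{0\}$. Consider the countably many sets
\[
E=\big\{f\in\mathcal X:\ \|\langle\zeta\rangle^s\Fs[\chi Q_\Phi f]\|_{L^q(\Gamma)}\le k\big\},
\]
where $\chi$ and $\Gamma$ range over these families, $k\in\mathbb N$, and $s$ is a rational number with $s>s(\zeta^0)$ for some $\zeta^0\in\Gamma$. Convergence in $\mathcal X$ implies pointwise convergence of $\Fs[\chi Q_\Phi f]$. So each $E$ is closed, by Fatou's lemma.

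Suppose that some $E$ has nonempty interior. It then contains a ball centered at some $f_0\in\cS(\rd)$. For $u\in\cS(\rd)$, \eqref{norms} gives
\[
\operatorname{dist}(f_0\pm u,f_0)\lesssim(1+\|f_0\|_{M^r})\|Wu\|_{M^{r,q}}^{1/2}+\|Wu\|_{M^{r,q}}.
\]
Hence $f_0\pm u\in E$ whenever $\|Wu\|_{M^{r,q}}$ is below a fixed threshold. The identity
\[
2Q_\Phi u=Q_\Phi(f_0+u)+Q_\Phi(f_0-u)-2Q_\Phi f_0
\]
and homogeneity then give \eqref{test}, contradicting Proposition \ref{necessary}. So every $E$ is nowhere dense, and some $f\in\mathcal X$ belongs to none of them.

This signal lies in $M^q$, and $Wf\in M^{r,q}\subset M^{p,q}$. Suppose that $s>s(\zeta^0)$ and $(z,\zeta^0)\notin WF_{\Fur L^q_s}(Q_\Phi f)$. Decreasing $s$ slightly, we may assume it is rational. By the first fact stated after \eqref{wf}, the cut-off and the cone can be replaced by members of our countable families, with the new cone still containing $\zeta^0$. Then $f$ belongs to one of the sets $E$, a contradiction. Therefore
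\[
WF_{\Fur L^q_s}(Q_\Phi f)\supset\rdd\times\{\zeta\ne0:\ s(\zeta)<s\}
\]
for every $s\in\R$. The opposite inclusion is Theorem \ref{main}. This completes the proofs of Theorems \ref{sharp} and \ref{kernels}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDO} P. Boggiatto, G. De Donno and A. Oliaro, Time-frequency representations of Wigner type and pseudo-differential operators, \emph{Trans. Amer. Math. Soc.} 362 (2010), 4955--4981.

\bibitem{CW} H.-I. Choi and W. J. Williams, Improved time-frequency representation of multicomponent signals using exponential kernels, \emph{IEEE Trans. Acoust. Speech Signal Process.} 37 (1989), 862--871.

\bibitem{Cohen} L. Cohen, Generalized phase-space distribution functions, \emph{J. Math. Phys.} 7 (1966), 781--786.

\bibitem{CDT} E. Cordero, L. D'Elia and S. I. Trapasso, Norm estimates for $\tau$-pseudodifferential operators in Wiener amalgam and modulation spaces, \emph{J. Math. Anal. Appl.} 471 (2019), 541--563.

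\bibitem{CGDN} E. Cordero, M. de Gosson, M. D\"orfler and F. Nicola, Generalized Born--Jordan distributions and applications, \emph{Adv. Comput. Math.} 46 (2020); arXiv:1811.04601.

\bibitem{survey} E. Cordero, M. de Gosson, M. D\"orfler and F. Nicola, Signal analysis using Born--Jordan-type distributions, in \emph{Excursions in Harmonic Analysis}, Birkh\"auser, 2021, 221--241.

\bibitem{CGN} E. Cordero, M. de Gosson and F. Nicola, On the reduction of the interferences in the Born--Jordan distribution, \emph{Appl. Comput. Harmon. Anal.} 44 (2018), 230--245; arXiv:1601.03719.

\bibitem{CN} E. Cordero and F. Nicola, Sharp integral bounds for Wigner distributions, \emph{Int. Math. Res. Not.} (2018), 1779--1807.

\bibitem{Drury} S. W. Drury, $L^p$ estimates for the X-ray transform, \emph{Illinois J. Math.} 27 (1983), 125--129.

\bibitem{G} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

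\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, \emph{Indiana Univ. Math. J.} 40 (1991), 33--69.

\bibitem{OS} D. M. Oberlin and E. M. Stein, Mapping properties of the Radon transform, \emph{Indiana Univ. Math. J.} 31 (1982), 641--650.

\bibitem{PTT} S. Pilipovi\'c, N. Teofanov and J. Toft, Micro-local analysis with Fourier Lebesgue spaces. Part I, \emph{J. Fourier Anal. Appl.} 17 (2011), 374--407.

\bibitem{SST} F. Stra, E. A. T. Svela and S. I. Trapasso, On the existence of optimizers for nonlinear time-frequency concentration problems: the Born--Jordan distribution, arXiv:2605.10535.

\bibitem{Wang} Y. Wang, Endpoint bounds for the Born--Jordan distribution, arXiv:2609.08922.

\end{thebibliography}

\end{document}
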